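\documentclass[11pt,oneside,notitlepage]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\pQV}[1]{\langle#1\rangle}
\newcommand{\QV}[1]{\lbrack#1\rbrack}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Quadratic Variations for Additive Functionals: a Duality Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  This work gives a short proof of Pepin's theorem on the jumps and the
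  quadratic variations of the martingale associated with an additive
  functional. When a quadratic covariation is averaged over an event,
  it becomes a bounded bilinear form on $L^2$. The Riesz representation
  theorem then reduces the result to the ordinary Fubini theorem. The
  argument treats the optional and the predictable quadratic variation
  at once, and it uses neither stopping times nor the martingale
  characterizations of these processes. It needs less integrability
  than the original proof and yields all identities for all times
  outside a single null set.
\end{abstract}

\section{Introduction}

This work is concerned with an additive functional
\begin{equation*}
  S_T = \int_0^T X_u\,du
\end{equation*}
of a real-valued process $X$, and with the martingales
$M^T_t = \E^{\F_t} S_T$ and $Z^u_t = \E^{\F_t} X_u$. If $X$ is adapted
then $M^T_T = S_T$, so that martingale inequalities bound the tails of
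$S_T$ in terms of the jumps and the quadratic variations of $M^T$. The
main theorem of Pepin~\cite[Theorem~3.1]{Pep} computes these
quantities. It states that
\begin{equation*}
  M^T_t = \int_0^T Z^u_t\,du, \qquad
  \pQV{M^T}_t = \int_0^T\!\!\int_0^T \pQV{Z^u,Z^v}_t\,du\,dv,
\end{equation*}
together with the corresponding formulas for $\Delta M^T$ and
$\QV{M^T}$.

Section~\ref{sec:duality} contains our proof of this theorem. The
argument in~\cite{Pep} checks that the double integrals have the
properties which characterize the two brackets: adaptedness or
predictability, path regularity, finite variation, the correct jumps,
and a martingale property which is tested at stopping times. We replace
these verifications by one observation. The random variable $S_T$ is
the weak integral of $u \mapsto X_u$ in $L^2$, so every bounded bilinear
form $b$ on $L^2$ satisfies
\begin{equation*}
  b(S_T,S_T) = \int_0^T\!\!\int_0^T b(X_u,X_v)\,du\,dv,
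\end{equation*}
and the expectation of either bracket on a fixed event is such a form.

Section~\ref{sec:hyp} discusses the hypotheses. In
Subsection~\ref{sec:versions} we construct versions of the integrands
which are measurable in $u$ and $v$. Their existence is implicit in the
statement of the theorem in~\cite{Pep}.
Subsection~\ref{sec:integrability} deals with integrability. The
standing assumption of~\cite{Pep} is worded as $\E X_u^2 < \infty$ for
every $u$, while the proof there uses it in the form
$\sup_{u\le T}\E X_u^2 < \infty$. We show by an example that the theorem
is false if only the pointwise condition is imposed. Our proof assumes
$\int_0^T (\E X_u^2)^{1/2}\,du < \infty$, which is weaker than the
uniform bound, and it does not require $X$ to be adapted.

\emph{About the literature.} The theorem is due to Pepin, and his is the
only earlier proof that we know of. He points out that the result
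follows formally from bilinearity, and he proves the formula for $M^T$
itself by testing against events and applying Fubini's theorem. Our
contribution is to notice that, thanks to the Riesz theorem, the same
test also settles both bracket formulas. The underlying principle, that
bounded operators commute with weak integrals, is classical and goes
back to Pettis~\cite{Pet}.

The analogous problem for stochastic integrals is the stochastic Fubini
theorem, see~\cite{BL} and~\cite[Chapter~IV]{Pro}. Functional analytic
treatments of it were given by van Neerven and Veraar~\cite{NV} and by
Choulli and Schweizer~\cite{CS}. We do not use any stochastic Fubini
theorem. The construction of measurable versions in
Subsection~\ref{sec:versions} is a standard approximation argument of
the kind developed by Stricker and Yor~\cite{SY}, and is included for
completeness.

\emph{Notation.} The norm of the real Hilbert space
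$L^2 = L^2(\Omega,\F,\PP)$ is written $\norm{\cdot}$. Conditional
expectation given $\F_t$ is written $\E^{\F_t}$, and
$\E[\xi;G] = \int_G \xi\,d\PP$. For a càdlàg process $Y$ we put
$Y^* = \sup_{t\ge0}\abs{Y_t}$ and $\Delta Y_t = Y_t - Y_{t-}$, with
$Y_{0-} = 0$.

\section{Duality Approach}\label{sec:duality}

\subsection{Square integrable martingales}

Throughout, $(\Omega,\F,\PP,(\F_t)_{t\ge0})$ is a complete probability
space with a complete, right-continuous filtration. For $\xi \in L^2$
let $N(\xi)$ be the càdlàg martingale $N_t(\xi) = \E^{\F_t}\xi$. We
handle the two brackets together by letting $B$ stand for either of the
maps
\begin{equation*}
  B(\xi,\eta) = \QV{N(\xi),N(\eta)}
  \qquad\text{or}\qquad
  B(\xi,\eta) = \pQV{N(\xi),N(\eta)}.
\end{equation*}
Only the following textbook properties of the brackets will be used
(see~\cite[Section~I.4]{JS}). The process $B(\xi,\eta)$ is càdlàg, and
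it is symmetric and bilinear in $(\xi,\eta)$ up to indistinguishability.
The process $B(\xi,\xi)$ is nonnegative and nondecreasing, and
$\E B_\infty(\xi,\xi) \le \norm{\xi}^2$. We start the brackets from
$N_0(\xi)N_0(\eta)$ as in~\cite{Pep}. These properties, and therefore
the proofs in this section, are equally valid for brackets started from
zero.

We record two standard bounds.

\begin{lemma}\label{lemma:bounds}
  For all $\xi,\eta \in L^2$,
  \begin{equation*}
    \E\, N(\xi)^* \le 2\norm{\xi}, \qquad
    \E\, B(\xi,\eta)^* \le \norm{\xi}\,\norm{\eta}.
  \end{equation*}
\end{lemma}

\begin{proof}
  The first bound follows from Doob's inequality
  $\norm{N(\xi)^*} \le 2\norm{\xi}$. For the second we may assume
  $\norm{\xi} = \norm{\eta} = 1$ by bilinearity. Expanding
  $B(\xi\pm\eta,\xi\pm\eta) \ge 0$ gives
  $2B(\xi,\eta)^* \le B_\infty(\xi,\xi) + B_\infty(\eta,\eta)$, and the
  right-hand side has expectation at most $2$.
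\end{proof}

\subsection{Square integrable processes}

Let $T > 0$ and let $(X_u)_{0\le u\le T}$ be a real-valued process,
jointly measurable in $(u,\omega)$, such that each $X_u$ belongs to
$L^2$ and
\begin{equation}\label{eq:K}
  K = \int_0^T \norm{X_u}\,du < \infty.
\end{equation}
By Minkowski's inequality $\int_0^T \abs{X_u}\,du \in L^2$. Hence
$S_T = \int_0^T X_u\,du$ belongs to $L^2$ and we can set
\begin{equation*}
  M^T = N(S_T), \qquad Z^u = N(X_u).
\end{equation*}

In order to integrate over $u$ and $v$, one has to take
\emph{measurable versions} of $Z^u$ and $B(X_u,X_v)$. By this we mean
that all paths are càdlàg and that, for each $t$, the value at time $t$
is jointly measurable in $(u,\omega)$, respectively $(u,v,\omega)$. Such
versions always exist (Proposition~\ref{prop:versions}), and the theorem
holds for every choice of them.

\begin{theorem}\label{thm:main}
  Almost surely, for all $t \ge 0$, the following integrals converge
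  absolutely and
  \begin{align}
    M^T_t &= \int_0^T Z^u_t\,du, \label{eq:M}\\
    \Delta M^T_t &= \int_0^T \Delta Z^u_t\,du, \label{eq:Delta}\\
    \QV{M^T}_t &= \int_0^T\!\!\int_0^T \QV{Z^u,Z^v}_t\,du\,dv,
      \label{eq:QV}\\
    \pQV{M^T}_t &= \int_0^T\!\!\int_0^T \pQV{Z^u,Z^v}_t\,du\,dv.
      \label{eq:pQV}
  \end{align}
\end{theorem}

\begin{proof}
  By the Riesz theorem, every bounded linear functional $\ell$ on $L^2$
  has the form $\ell(\xi) = \E[\xi\zeta]$ with $\zeta \in L^2$. Since
  $\abs{\zeta}\int_0^T\abs{X_u}\,du$ is integrable, Fubini's theorem
  gives
  \begin{equation}\label{eq:weak}
    \ell(S_T) = \int_0^T \ell(X_u)\,du.
  \end{equation}
  Moreover, by Lemma~\ref{lemma:bounds},
  \begin{equation}\label{eq:dom}
    \E\int_0^T (Z^u)^*\,du \le 2K, \qquad
    \E\int_0^T\!\!\int_0^T B(X_u,X_v)^*\,du\,dv \le K^2,
  \end{equation}
  where the suprema are jointly measurable because they can be taken
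  over rational times.

  Fix $t \ge 0$ and $G \in \F$. By Lemma~\ref{lemma:bounds} the bilinear
  form $b(\xi,\eta) = \E[B_t(\xi,\eta);G]$ is bounded on $L^2$. We
  apply~\eqref{eq:weak} in each of its two arguments, and then Fubini's
  theorem, which is justified by~\eqref{eq:dom}:
  \begin{align*}
    \E[B_t(S_T,S_T);G]
    &= \int_0^T b(S_T,X_v)\,dv
     = \int_0^T\!\!\int_0^T b(X_u,X_v)\,du\,dv \\
    &= \E\left[\int_0^T\!\!\int_0^T B_t(X_u,X_v)\,du\,dv\,;\,G\right].
  \end{align*}
  In the same way, \eqref{eq:weak} with $\ell(\xi) = \E[N_t(\xi);G]$
  gives $\E[M^T_t;G] = \E[\int_0^T Z^u_t\,du\,;G]$. As $G \in \F$ is
  arbitrary, \eqref{eq:M}, \eqref{eq:QV} and~\eqref{eq:pQV} hold almost
  surely for each fixed $t$.

  Outside a single null set, these three identities therefore hold for
  all rational $t$ and the random integrals in~\eqref{eq:dom} are
  finite. For such $\omega$, dominated convergence lets us take one-sided
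  limits in $t$ under the integral signs. Limits from the right extend
  the three identities to all $t \ge 0$. Limits from the left
  in~\eqref{eq:M} give $M^T_{t-} = \int_0^T Z^u_{t-}\,du$, and
  subtracting this from~\eqref{eq:M} yields~\eqref{eq:Delta}.
\end{proof}

\begin{remark}
  The proof uses no property of $([0,T],du)$ other than that it is a
  $\sigma$-finite measure space. Under the analogue of~\eqref{eq:K}, it
  therefore also covers weighted integrals, infinite time horizons and
  sums over discrete times.
\end{remark}

\section{Measurability and Integrability}\label{sec:hyp}

\subsection{Measurable versions}\label{sec:versions}

In this subsection we check that working with measurable versions places
no restriction on $X$ or on the filtration.

\begin{proposition}\label{prop:versions}
  If $X$ is jointly measurable and $X_u \in L^2$ for every $u$, then the
  families $N(X_u)$ and $B(X_u,X_v)$ have measurable versions.
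\end{proposition}

\begin{proof}
  The sets $\{X > q\} \subset [0,T]\times\Omega$, $q \in \mathbb Q$, lie
  in a $\sigma$-field generated by countably many measurable rectangles.
  Hence all the $X_u$ are measurable with respect to one countably
  generated $\sigma$-field $\mathcal G \subset \F$. Choose a dense
  sequence $(\xi_k)$ in the separable space $L^2(\mathcal G)$, and let
  $X^n_u$ be the first $\xi_k$ with $\norm{X_u - \xi_k} \le 2^{-n}$. By
  Tonelli's theorem its index is a Borel function of $u$. Once we fix
  càdlàg versions of the countably many processes $N(\xi_k)$ and
  $B(\xi_j,\xi_k)$, we thus have measurable versions of $N(X^n_u)$ and
  $B(X^n_u,X^n_v)$.

  For fixed $u$ and $v$, linearity, bilinearity and
  Lemma~\ref{lemma:bounds} give
  \begin{align*}
    \E\bigl(N(X^n_u) - N(X_u)\bigr)^* &\le 2^{1-n},\\
    \E\bigl(B(X^n_u,X^n_v) - B(X_u,X_v)\bigr)^*
      &\le 2^{-n}\bigl(\norm{X_u} + \norm{X_v} + 1\bigr).
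  \end{align*}
  These bounds are summable in $n$, so almost surely both differences
  tend to zero uniformly in $t$. The set of $(u,v,\omega)$ for which
  $B(X^n_u,X^n_v)$ converges uniformly in $t$ is measurable, since the
  Cauchy criterion can be checked at rational times. Take the limit on
  this set and zero elsewhere. Uniform limits of càdlàg functions are
  càdlàg, so this is a measurable version of $B(X_u,X_v)$. The same
  definition with $N(X^n_u)$ gives a measurable version of $N(X_u)$.
\end{proof}

\subsection{Integrability}\label{sec:integrability}

Condition~\eqref{eq:K} holds whenever
$\sup_{u\le T}\E X_u^2 < \infty$, which is the bound used at the start of
the proof in~\cite{Pep}. The next example adapts the usual telescoping
counterexample to Fubini's theorem. It shows that square integrability
of each $X_u$ is not sufficient, even when $M^T$ is bounded.

\begin{proposition}
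  There is a continuous adapted process $X$ such that each $X_u$ is a
  bounded random variable and $S_2 = 0$, but each of
  \eqref{eq:M}--\eqref{eq:pQV} fails for $T = 2$.
\end{proposition}

\begin{proof}
  Let $\Omega = \{1,2,\dots\}$ with $\PP(\{n\}) = 2^{-n}$. Let $\F_t$ be
  trivial for $t < 1$ and consist of all subsets of $\Omega$ for
  $t \ge 1$. For $n \ge 1$ choose a continuous function $\phi_n \ge 0$
  with integral one and support in $(1+\frac1{n+1},1+\frac1n)$, and put
  \begin{equation*}
    X_u(n) = 2^n\bigl(\phi_n(u) - \phi_{n+1}(u)\bigr).
  \end{equation*}
  This process is continuous, and it is adapted because it vanishes for
  $u \le 1$. Each $X_u$ is nonzero at no more than two points of
  $\Omega$, hence bounded. We have $S_2 = 0$, so the left-hand sides of
  \eqref{eq:M}--\eqref{eq:pQV} vanish.

  On the other hand, the sum defining $\E X_u$ telescopes to
  $\phi_1(u)$. Thus $Z^u_t = \phi_1(u)$ for $t < 1$ and $Z^u_t = X_u$
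  for $t \ge 1$. For $t < 1$ both brackets of $Z^u$ and $Z^v$ equal
  $\phi_1(u)\phi_1(v)$, so the right-hand sides of \eqref{eq:M},
  \eqref{eq:QV} and~\eqref{eq:pQV} equal $1$. For $t = 1$ the right-hand
  side of~\eqref{eq:Delta} equals $-1$.
\end{proof}

\begin{remark}
  The example relies on cancellation in the integral $S_T$. Suppose that
  we replace~\eqref{eq:K} by the weaker condition
  $\int_0^T\abs{X_u}\,du \in L^2$, which for $X \ge 0$ just says that
  $S_T \in L^2$. Then, for fixed $t$, each identity of
  Theorem~\ref{thm:main} still holds almost surely on the event where
  its right-hand side converges absolutely. Indeed, the proof
  of~\eqref{eq:weak} is unchanged. In place of~\eqref{eq:dom}, restrict
  $G$ to subsets of the event where the integral of the absolute value
  of the integrand is at most $m$, and then let $m \to \infty$.
  For~\eqref{eq:Delta} use the functional
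  $\ell(\xi) = \E[\Delta N_t(\xi);G]$, which is bounded by
  Lemma~\ref{lemma:bounds}.
\end{remark}

\end{document}
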